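\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}{Remark}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Cy}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Three-Dimensional Subsonic Euler Flows with Large Shear\\
through Infinitely Long Nozzles without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We construct classical steady subsonic Euler flows with non-constant Bernoulli function in three-dimensional infinitely long nozzles without symmetry. They converge exponentially to parallel flows at both ends. For such flows the Bernoulli function and the drift of the fluid particles must be functionally dependent, so we prescribe this dependence in place of the upstream profile. In a slightly deformed cylinder of arbitrary cross section, we prove existence and local uniqueness with no smallness condition on the vorticity. The upstream profile is selected by a nonlocal quasilinear elliptic problem, which we treat as a system in two variables with values in a Hilbert space. Every subsonic profile is approximated in $L^2$ by the profiles selected for an open set of wall shapes. In simply connected cross sections the approximation is uniform for jets, wakes and monotone shears. We also obtain flows with small vorticity in general nozzles, near every uniformly subsonic potential flow without stagnation points.

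\section{Introduction and Main Results}

The problem of subsonic flow through an infinitely long nozzle goes back to Bers \cite{Bers}. For potential flows it was solved by Xie and Xin in the planar and axially symmetric cases \cite{XX1,XX2}, and by Du, Xin and Yan \cite{DXY} in all dimensions. A unique uniformly subsonic flow exists as long as the mass flux is below a critical value.

For flows with vorticity, the basic result is due to Xie and Xin \cite{XX}. They constructed planar flows with nearly constant Bernoulli function which tend to shear flows at both ends. Axially symmetric flows were treated in \cite{DD}, large vorticity in \cite{DXX,CHWX}, and contact discontinuities in \cite{CHWX,CDY}. See \cite{WWW} for axially symmetric flows past a body. All these works depend on a stream function, and hence on a symmetry.

Much less is known without symmetry. Rotational flows in domains of finite length were obtained in \cite{Alber,BW} for incompressible fluids and in \cite{CX,Weng,WY} for gases. Non-symmetric incompressible flows in toroidal or periodic domains were constructed in \cite{Lortz,DEG,GLT}. In an infinitely long nozzle there is a further obstacle, the secondary flow of Hawthorne \cite{Hawthorne} and Lighthill \cite{Lighthill}. The nozzle turns part of the incoming vorticity into axial vorticity, which does not decay downstream. Apart from shear flows in a straight cylinder, we know of no published example of a classical isentropic flow with non-constant Bernoulli function in a non-symmetric nozzle with cylindrical ends.

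The aim of this paper is to construct such flows, with vorticity that need not be small.

We consider the three-dimensional steady isentropic Euler equations with impermeable walls,
\begin{equation}\label{euler}
\Div(\rho u)=0,\quad \Div(\rho u\otimes u)+\nabla p(\rho)=0\ \text{ in }\Omega,\qquad u\cdot n=0\ \text{ on }\partial\Omega .
\end{equation}
Here $p$ is smooth and $c^2(\rho)=p'(\rho)>0$. Let $h'=p'/\rho$. The Bernoulli function $B=\frac12|u|^2+h(\rho)$ is constant on streamlines. Write $x=(x_1,x')$. A {\it nozzle} is a smooth domain $\Omega\subset\R^3$ which is bounded in $\{|x_1|\le L\}$ and coincides with $\R\times\Sigma_\pm$ in $\{\pm x_1>L\}$, where $\Sigma_\pm$ are bounded smooth planar domains. We require that
\begin{equation}\label{far}
(\rho,u)\to(\rho_\pm,U_\pm(x')e_1)\quad\text{as }x_1\to\pm\infty,
\end{equation}
with constants $\rho_\pm>0$ and positive functions $U_\pm$. We say that (\ref{far}) holds {\it exponentially in $C^k$} if the difference and its derivatives up to order $k$ are $O(e^{-\sigma|x_1|})$ for some $\sigma>0$.

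Set $\Sigma=\Sigma_-$ and $\Cy=\R\times\Sigma$. We label a streamline by its upstream position $y\in\bar\Sigma$, and denote by $q_\pm(y)$ the limiting speeds on it. Fix a smooth nondecreasing $\chi$ with $\chi(t)=0$ for $t\le0$ and $\chi(t)=1$ for $t\ge1$. The streamline is parametrized by
\begin{equation}\label{X}
\lambda X_t=u(X),\qquad \lim_{t\to-\infty}\big(X(t,y)-(t,y)\big)=0,\qquad \lambda=\sqrt{(1-\chi)q_-^2+\chi q_+^2}.
\end{equation}
A $C^1$ solution of (\ref{euler})--(\ref{far}) is called a {\it through flow} if $X$ is a diffeomorphism from $\bar\Cy$ onto $\bar\Omega$. We put $V=X_t-e_1$ and measure it in the spaces
\[
H^s_\sigma=\{\phi:\ \cosh(\sigma t)\phi\in H^s(\Cy)\}.
\]

Let $\tau_R(y)$ be the travel time from $x_1=-R$ to $x_1=R$. The {\it drift} of the streamline and, when $\rho_+=\rho_-$, its {\it deflection} are
\begin{equation}\label{TE}
T=\lim_{R\to\infty}\Big(\tau_R-\frac R{q_-}-\frac R{q_+}\Big),\qquad
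E=\frac1{q_-}\int|u-q_-e_1|^2d\tau=\int_\R|V|^2dt,
\end{equation}
where $\tau$ is the time along the streamline. The absence of secondary flow forces
\begin{equation}\label{dep}
dB\wedge dT=0,\qquad\text{and}\qquad dB\wedge dE=0\ \text{ if }\rho_+=\rho_-;
\end{equation}
see Section \ref{Sform}. These conditions hold automatically for planar and axially symmetric flows. In general they make the problem with prescribed $U_-$ overdetermined. We therefore prescribe $B$ as a function of $E$ or of $T$. As in \cite{XX}, the datum is one function of one variable.

Let $\ell$ be a smooth defining function of $\Sigma=\{\ell<0\}$ which equals the signed distance near $\partial\Sigma$. For $f\in C_c^\infty(\R^3)$ and small $\eta>0$, set
\[
\Omega_\eta=\{x:\ \ell(x')<\eta f(x)\}.
\]
Fix $\rho_0>0$ and let $c_0=c(\rho_0)$. We call $g\in C^\infty([0,\infty))$ {\it admissible} if, for some $\delta>0$,
\begin{equation}\label{adm}
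\delta\le g(r)+2rg'(r)\le c_0^2-\delta\qquad\text{for }r\ge0 .
\end{equation}
Since $(rg(r^2))'=g(r^2)+2r^2g'(r^2)$, this implies $\delta\le g\le c_0^2-\delta$. The main results are as follows.

\begin{thm}\label{T1}
Let $\Sigma$, $f$ and $\rho_0$ be arbitrary, let $g$ be admissible, and let $k\ge1$. There is $\eta_0>0$ such that the following statements hold for $0<\eta<\eta_0$.
\begin{enumerate}
\item (Existence) There is a through flow of class $C^k$ in $\bar\Omega_\eta$ with
\begin{equation}\label{sel}
\rho_-=\rho_+=\rho_0,\qquad U_-^2=g(\eta^{-2}E)\ \text{ in }\Sigma .
\end{equation}
\item (Subsonic flow without stagnation) $\sup(|u|^2-c^2(\rho))<0$ and $\inf u_1>0$.
\item (Far fields behavior) (\ref{far}) holds exponentially in $C^k$, and $U_+\circ Y=U_-$ for an area preserving diffeomorphism $Y$ of $\bar\Sigma$.
\item (Uniqueness) Given $M,\sigma'>0$, if $\eta$ is small enough, then no other through flow satisfies (\ref{sel}) and $\|V\|_{H^4_{\sigma'}}\le M\eta$.
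\item (Vorticity of order one) $\|U_--U_*\|_{C^k(\bar\Sigma)}\le C\eta$, where the smooth function $U_*$ is independent of $\eta$ and is determined by the elliptic problem (\ref{red}). If $g$ is strictly monotone and $f\not\equiv0$ on $\partial\Cy$, then $U_*$ is not constant.
\end{enumerate}
\end{thm}

The second theorem describes which upstream profiles arise in this way.

\begin{thm}\label{T2}
Let $U\in C(\bar\Sigma)$ with $0<U<c_0$, and let $\epsilon>0$. There are an admissible $g$, a closed ball, and a nonempty open set of smooth functions $f$ supported in this ball, such that for each of these $f$ and all small $\eta$ the flow of Theorem \ref{T1} satisfies
\[
\|U_--U\|_{L^2(\Sigma)}<\epsilon .
\]
If $U=\Gamma\circ\varphi$, where $\Gamma$ is continuous and $\varphi$ is continuous and subharmonic in a simply connected neighborhood of $\bar\Sigma$, then the same holds in the norm of $C(\bar\Sigma)$.
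\end{thm}

The third theorem concerns nozzles which need not be close to a cylinder.

\begin{thm}\label{T3}
Let $\Omega$ be a nozzle. Let $(\bar\rho,\bar u)$ be a smooth uniformly subsonic potential flow in $\Omega$, with Bernoulli constant $\bar B$ and mass flux $m>0$, which satisfies (\ref{far}) with all derivatives at a fixed exponential rate. Assume that $\bar u\ne0$ in $\bar\Omega$. Let $G\in C^\infty(\R)$ be bounded and let $k\ge1$. For small $|\varepsilon|$ there is a uniformly subsonic through flow of class $C^k$ with mass flux $m$ and
\begin{equation}\label{sel2}
B=\bar B+\varepsilon G(T).
\end{equation}
It satisfies (\ref{far}) exponentially in $C^k$, and $\|(\rho-\bar\rho,u-\bar u)\|_{C^k}\le C|\varepsilon|$. For small $\sigma$, it is the only such flow with $(V,\rho_-,\rho_+)$ in a fixed neighborhood of $(\bar V,\bar\rho_-,\bar\rho_+)$ in $H^3_\sigma\times\R^2$. If $\varepsilon\ne0$ and $G(\bar T)$ is not constant, then $B$ is not constant.
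\end{thm}

We add some comments.

\begin{rmk}
{\rm The uniform statement in Theorem \ref{T2} covers every profile $U=\Gamma(x_2)$. Hence the vorticity in Theorem \ref{T1} can be arbitrarily large, and the upstream Mach number can cover any compact subinterval of $(0,1)$. For simply connected $\Sigma$ it also covers every smooth $U$ with no critical point in $\bar\Sigma$, or whose only critical point is a nondegenerate extremum. Indeed, $e^{KU}$ or $e^{-KU}$ is then strictly subharmonic for large $K$.}
\end{rmk}

\begin{rmk}
{\rm The upstream profile is not prescribed exactly, and uniqueness is local. Large vorticity and large deformation of the wall are not obtained at the same time. Potential flows exist for all subcritical mass fluxes \cite{DXY}, but the absence of stagnation points in Theorem \ref{T3} is an assumption.}
\end{rmk}

\begin{rmk}
{\rm The relation between drift and secondary vorticity is classical \cite{Hawthorne,Lighthill}. The idea of making $B$ a function of a travel time is due to Lortz \cite{Lortz}, who used it for closed field lines; see also \cite{DEG}. Theorem \ref{T3} carries this idea over to nozzles. Theorem \ref{T1} needs a different argument. There $E=O(\eta^2)$ while $B$ varies by $O(1)$, so the coupling between them remains fully nonlinear as $\eta\to0$.}
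\end{rmk}

The paper is organized as follows. Section \ref{Sform} gives a Lagrangian formulation which loses no derivatives. Section \ref{Slin} treats linear problems in a cylinder. Section \ref{Sred} solves the reduced problem obtained at $\eta=0$. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{Sex}, \ref{Sprof} and \ref{Sgen}, respectively.

\section{Lagrangian Formulation of the Problem}\label{Sform}

We first fix notation. Points of $\Cy$ are $(t,y)$, and $\nu=\nabla\ell$ is the outer normal, extended near $\partial\Cy$. We identify $1$-forms with vector fields. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ without subscript refer to $L^2(\R,dt)$ at fixed $y$, so they are functions on $\Sigma$.

Let $\mathcal A^s$ be the space of functions $\phi_0+(1-\chi)\phi_-+\chi\phi_+$ with $\phi_0\in H^s_\sigma$ and $\phi_\pm\in H^s(\Sigma)$. For integers $s\ge2$ it is a Banach algebra in which $H^s_\sigma$ is an ideal. Suppose that $\Phi(t,y,\xi)$ is smooth and, for bounded $\xi$, independent of $t$ near $t=+\infty$ and near $t=-\infty$. Then $\xi\mapsto\Phi(\cdot,\xi)$ is a smooth map on $\mathcal A^s$. These facts follow from the corresponding ones on unit slabs. By Young's inequality,
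\[
\I\phi(t,y)=\int_{-\infty}^t\phi(t',y)\,dt'
\]
is bounded from $H^s_\sigma$ to $\mathcal A^s$.

Let $\mathcal Y^s$ be the space of $1$-forms $\vartheta\in H^{s-1}_\sigma$ with $d\vartheta\in H^{s-1}_\sigma$, and let $\mathcal Z^s$ be its closed subspace of exact forms. Since $d(\phi\,d\psi)=d\phi\wedge d\psi$, for $s\ge3$ the maps
\begin{equation}\label{bil}
(\phi,\psi)\mapsto\phi\,d\psi,\ \ \psi\,d\phi\qquad\text{are bounded from }H^s_\sigma\times\mathcal A^s\text{ to }\mathcal Y^s .
\end{equation}
This is why no derivative is lost below.

Now let $s\ge3$, $V\in H^s_\sigma$, $B\in H^s(\Sigma)$ and constants $\rho_\pm$ be given, with $q_\pm=\sqrt{2(B-h(\rho_\pm))}>0$. Define $\lambda$ by (\ref{X}), and set
\begin{equation}\label{def}
X=\id+\I V,\qquad h(\varrho)=B-\tfrac12\lambda^2|X_t|^2,\qquad Q=\partial_t\log(\varrho\lambda\det\nabla X).
\end{equation}
As $t\to+\infty$, $X-(t,0)$ tends to a limit $(D(y),Y(y))$. We use the $1$-forms
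\[
\Theta=\lambda(X_t\cdot dX-dt),\qquad \widetilde\Theta=w\,V\cdot dX+\tfrac12\I(|V|^2)\,dw .
\]
The second one is used only when $\rho_+=\rho_-$. In that case $w=\lambda^2$ is a function of $y$. The following is a steady version of the Cauchy--Weber formula.

\begin{prop}\label{Pform}
Suppose that $X:\bar\Cy\to\bar\Omega$ is a diffeomorphism, and define $(\rho,u)$ by $\rho\circ X=\varrho$ and $u\circ X=\lambda X_t$. Then (\ref{euler}) holds if and only if $Q=0$ and $\Theta$ is exact. If $\rho_+=\rho_-$, then $\Theta$ is exact if and only if $\widetilde\Theta$ is exact.
\end{prop}
\begin{pf}
The boundary condition holds because $X$ maps the wall to the wall. The Piola identity gives
\begin{equation}\label{Q}
\Div(\rho u)\circ X=\varrho\lambda Q .
\end{equation}
Given conservation of mass, the momentum equation reads $u\cdot\nabla u+\nabla h=0$. The pull-back of its left side is
\[
\mathcal R=\lambda\,\partial_t(\lambda X_t)\cdot dX+d\big(B-\tfrac12\lambda^2|X_t|^2\big).
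\]
A form $\vartheta$ which decays exponentially as $t\to-\infty$ is exact if and only if $\partial_t\vartheta=d(\vartheta(\partial_t))$. Indeed, $\I(\vartheta(\partial_t))$ is then a primitive. Since $\Theta(\partial_t)=\lambda(|X_t|^2-1)$ and $\lambda\,d_y\lambda=dB$, we have
\[
\partial_t\Theta-d(\Theta(\partial_t))=\partial_t(\lambda X_t)\cdot dX-\lambda X_t\cdot dX_t-|X_t|^2d\lambda+d_y\lambda=\mathcal R/\lambda .
\]
If $\rho_+=\rho_-$, then $dB=\frac12dw$ and $\widetilde\Theta(\partial_t)=w(V_1+|V|^2)$. Therefore
\[
\partial_t\widetilde\Theta-d(\widetilde\Theta(\partial_t))=wX_{tt}\cdot dX-d\big(wV_1+\tfrac12w|V|^2\big)=\mathcal R .
\]
Both assertions follow.
\end{pf}

Since $d\tau=dt/\lambda$, the drift is given by
\begin{equation}\label{TD}
T=\tau_0(B)-\frac D{q_+(B)},\qquad \tau_0(B)=\int_0^1\Big(\frac1\lambda-\frac1{q_+}\Big)dt .
\end{equation}
As $t\to+\infty$, we have $\Theta\to q_+\,dD$ and $\widetilde\Theta\to\frac12E\,dw$. For an Euler flow these limits are closed, which gives (\ref{dep}).

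We shall solve the mass equation only up to an unknown constant $\kappa$. The next lemma removes this constant.

\begin{lem}\label{Lclose}
Let $s=k+3$. Suppose that $X(\partial\Cy)\subset\partial\Omega$, and that $X$ is sufficiently close in $C^1(\bar\Cy)$ to a bi-Lipschitz diffeomorphism $X^0:\bar\Cy\to\bar\Omega$. Suppose also that $\Theta$ is exact, $Q=\kappa\chi'(t)$, and
\begin{equation}\label{area}
\int_\Sigma\frac{\rho_-q_-}{\rho_+q_+}\,dy=|\Sigma_+| .
\end{equation}
Then $\kappa=0$, and $(\rho,u)$ is a through flow which satisfies (\ref{far}) exponentially in $C^k$, with $U_-=q_-$ and $U_+\circ Y=q_+$.
\end{lem}
\begin{pf}
The map $X\circ(X^0)^{-1}$ extends to a diffeomorphism of $\R^3$ close to the identity. The image of $\partial\Omega$ is open and closed in $\partial\Omega$ and meets each component. Hence this map preserves $\partial\Omega$ and $\Omega$, and $X$ is a bi-Lipschitz diffeomorphism onto $\bar\Omega$. Translating in $t$ and passing to the limit, we see that $Y$ is a diffeomorphism from $\bar\Sigma$ onto $\bar\Sigma_+$.

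Integration of $Q=\kappa\chi'$ gives $\rho_+q_+\det\nabla Y=e^\kappa\rho_-q_-$. Thus (\ref{area}) yields $\kappa=0$, and Proposition \ref{Pform} applies. By the Sobolev embedding, $q_\pm\in C^{k+1}$, and $X-\id$ and $V$ converge exponentially in $C^{k+1}$ at both ends. Composition with $X^{-1}$ gives the last assertion.
\end{pf}

\section{Linear Problems in an Infinite Cylinder}\label{Slin}

Let $\dot H^1$ be the space of functions with gradient in $L^2(\Cy)$, modulo constants. We begin with a standard decay estimate.

\begin{lem}\label{Lscalar}
Let $A(t,y)$ be a smooth, symmetric, uniformly positive matrix, bounded together with all its derivatives. There is $\sigma_0>0$, depending only on $\Sigma$ and the ellipticity constants, with the following property. Let $0<\sigma\le\sigma_0$, $s\ge1$, $F_0\in H^{s-1}_\sigma$, $b\in H_\sigma^{s-1/2}(\partial\Cy)$ and $\int_\Cy F_0=\int_{\partial\Cy}b$. Then the problem
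\[
\Div(A\nabla\phi)=F_0\ \text{ in }\Cy,\qquad \nu\cdot A\nabla\phi=b\ \text{ on }\partial\Cy
\]
has a unique solution in $\dot H^1$, and $\nabla\phi\in H^s_\sigma$.
\end{lem}
\begin{pf}
Let $\bar\phi_j$ be the mean of $\phi$ over $(j,j+1)\times\Sigma$, and let $\mathcal E_j=\int_{t>j}|\nabla\phi|^2$. By the Poincar\'e, Hardy and trace inequalities, the $L^2$ norms of $(\phi-\bar\phi_j)/(1+t-j)$ on $\Cy\cap\{t>j\}$ and on $\partial\Cy\cap\{t>j\}$ are at most $C\mathcal E_j^{1/2}$. The same holds at the other end. So the Lax--Milgram theorem gives existence and uniqueness.

Let $\delta_j$ be the sum of the $L^2$ norms of $(1+t-j)F_0$ and $(1+t-j)b$ over $t>j$. The test function $\chi(t-j)(\phi-\bar\phi_j)$ yields
\[
\mathcal E_{j+1}\le C(\mathcal E_j-\mathcal E_{j+1})+C\delta_j\mathcal E_j^{1/2}.
\]
Hence $\mathcal E_{j+1}\le\theta\mathcal E_j+C\delta_j^2$ with $\theta<1$. Since $\sum_{j\ge0}e^{2\sigma j}\delta_j^2<\infty$, we get $\sum_{j\ge0}e^{2\sigma j}\mathcal E_j<\infty$ whenever $\theta e^{2\sigma}<1$. The other end is treated in the same way. Summing the local elliptic estimates over unit slabs completes the proof.
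\end{pf}

The equations we shall meet are local in $y$ but not in $t$. Let $\mathcal H=L^2(\R;\R^3)$, and let $\LL(y)$ be symmetric operators on $\mathcal H$ with
\begin{equation}\label{ell}
0<\mu_1\le\LL(y)\le\mu_2 .
\end{equation}
By derivatives of $\LL$ we mean weak derivatives in $y$ and commutators with $\partial_t$. We denote by $|\partial^j\LL|$ the sum of the operator norms of the derivatives of order $j$.

\begin{lem}\label{Lop}
Let $s\ge1$ and $|\partial^j\LL|\in L^2(\Sigma)$ for $j\le s$. If $s=1$, assume also that $\int_{\Sigma\cap B_r}|\partial\LL|^2\le Cr^{2\theta}$ for some $\theta>0$ and all discs $B_r$. Then $\LL$ maps $H^s(\Cy)$ into itself. If $F\in H^s(\Cy)$, $\psi\in\dot H^1$ and
\begin{equation}\label{weak}
\int_\Cy(\LL\nabla\psi-F)\cdot\nabla\zeta=0\qquad\text{for all }\zeta\in\dot H^1,
\end{equation}
then $\nabla\psi\in H^s(\Cy)$.
\end{lem}
\begin{pf}
We claim that, for $j\ge1$, $i+j\le s$ and every $\epsilon>0$,
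\begin{equation}\label{mult}
\|(\partial^j\LL)\partial^i\alpha\|_{L^2(\Cy)}\le\epsilon\|\alpha\|_{H^s(\Cy)}+C_\epsilon\|\alpha\|_{L^2(\Cy)} .
\end{equation}
For $s=1$ we use Morrey's inequality in the plane (\cite[Lemma 5.4.1]{Morrey} with a partition of unity). It states that if $W\ge0$ and $\int_{\Sigma\cap B_r}W\le Cr^{2\theta}$ for all discs, then
\[
\int_\Sigma W\phi^2\le\epsilon\|\phi\|_{H^1(\Sigma)}^2+C_\epsilon\|\phi\|^2_{L^2(\Sigma)} .
\]
We apply it to $\phi=\|\alpha\|$. For $s\ge2$ we use H\"older's inequality on $\Sigma$, with exponents $(2,\infty)$ if $j=s$ and $(4,4)$ if $j<s$. The planar Sobolev and interpolation inequalities then give (\ref{mult}). The first assertion follows from (\ref{mult}).

Suppose next that all derivatives of $\LL$ are bounded. The usual difference quotient proof for the Neumann problem then applies. Indeed, it needs cut-off functions in $y$ only, and these commute with $\LL$. Tangential derivatives, including $\partial_t$, are estimated by (\ref{ell}). Normal derivatives are recovered from the equation, because $\LL_{\nu\nu}=\nu\cdot\LL\nu\ge\mu_1$ on $L^2(\R)$. This gives
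\[
\|\nabla\psi\|_{H^s}\le C\|F\|_{H^s}+C\sum_{j\ge1,\ i+j\le s}\|(\partial^j\LL)\partial^i\nabla\psi\|_{L^2},
\]
with $C=C(\Sigma,s,\mu_1,\mu_2)$. The sum is absorbed by (\ref{mult}) and the energy estimate.

In the general case, compose $\LL$ with a diffeomorphism near the identity which maps $\bar\Sigma$ into $\Sigma$. Then mollify in $y$, and average the conjugates of $\LL$ by small translations in $t$. These operations preserve (\ref{ell}), and the other hypotheses hold uniformly. The gradients of the corresponding solutions are bounded in $H^s$. By uniqueness for (\ref{weak}), they converge weakly to $\nabla\psi$.
\end{pf}

For $s\ge3$, set
\[
\mathbb X=H^s_\sigma\times\mathcal Z^s\times\R,\qquad \mathbb Y=\mathcal Y^s\times H^{s-1}_\sigma\times H^{s-1/2}_\sigma(\partial\Cy).
\]

\begin{prop}\label{Piso}
Let $A$ and $\sigma$ be as in Lemma \ref{Lscalar}. Let $a_1\in C^\infty(\bar\Sigma)$, and let $\alpha_*\in H^j_\sigma$ for all $j$. Suppose that $\LL\alpha=A\alpha+a_1\langle\alpha_*,\alpha\rangle\alpha_*$ satisfies (\ref{ell}). Then
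\[
(\alpha,\beta,\kappa)\mapsto(\alpha-\beta,\ \Div\LL\alpha-\kappa\chi',\ \nu\cdot\LL\alpha)
\]
is an isomorphism from $\mathbb X$ onto $\mathbb Y$.
\end{prop}
\begin{pf}
The map is bounded. For an element of its kernel, the divergence theorem gives $\kappa=0$. Since $\alpha$ is a gradient, (\ref{ell}) then gives $\alpha=0$.

Let $(\vartheta,F_0,b)\in\mathbb Y$. On a bounded Lipschitz domain, a form with $\vartheta,d\vartheta\in H^{s-1}$ can be written as $\tilde\alpha+d\pi$, with $\tilde\alpha,\pi\in H^s$ and corresponding bounds \cite{CM}. Write $\vartheta=\tilde\alpha_j+d\pi_j$ on $(j-1,j+1)\times\Sigma$. Let $\chi_j(t)$ be a subordinate partition of unity by translates of one function. Then
\[
\vartheta=\tilde\alpha+d\sum\chi_j\pi_j,\qquad \tilde\alpha=\sum(\chi_j\tilde\alpha_j-\pi_jd\chi_j)\in H^s_\sigma .
\]
Subtracting the image of $(\tilde\alpha,\tilde\alpha-\vartheta,0)$, we may assume that $\vartheta=0$.

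Choose $\kappa$ so that $\int(F_0+\kappa\chi')=\int b$. Lemma \ref{Lscalar} provides $F\in H^s_\sigma$ with $\Div F=F_0+\kappa\chi'$ and $\nu\cdot F=b$. Solve (\ref{weak}) by the Lax--Milgram theorem. Lemma \ref{Lop} gives $\nabla\psi\in H^s$, so $a_1\langle\alpha_*,\nabla\psi\rangle\alpha_*\in H^s_\sigma$. Moving this term to the right side and applying Lemma \ref{Lscalar} again, we find $\nabla\psi\in H^s_\sigma$. Take $\alpha=\beta=\nabla\psi$.
\end{pf}

\section{Existence and Regularity for the Reduced Problem}\label{Sred}

Let $g$ be admissible. Define $a\in C^\infty([0,\infty))$ by $a(rg(r)^2)=1/g(r)$. This is possible because $(rg^2)'=g(g+2rg')\ge\delta^2$. The maps
\begin{equation}\label{va}
v\mapsto\alpha=g(\|v\|^2)v,\qquad \alpha\mapsto v=a(\|\alpha\|^2)\alpha
\end{equation}
are inverse to each other on $\mathcal H$. The derivative of the first is symmetric, with eigenvalues $g$ and $g+2rg'$ at $r=\|v\|^2$. Hence, by (\ref{adm}), the derivative of
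\[
\M(\alpha)=a(\|\alpha\|^2)\alpha-c_0^{-2}\alpha_1e_1
\]
satisfies (\ref{ell}) with $\mu_1=(c_0^2-\delta)^{-1}-c_0^{-2}$ and $\mu_2=\delta^{-1}$. The {\it reduced problem} is
\begin{equation}\label{red}
\Div\M(\nabla\phi)=0\ \text{ in }\Cy,\qquad \nu\cdot\M(\nabla\phi)=\partial_tf\ \text{ on }\partial\Cy .
\end{equation}
Let $F$ be any smooth, compactly supported, divergence free field on $\bar\Cy$ with $\nu\cdot F=\partial_tf$. One choice is $F=(-\Div_y(f\nabla\ell),\,\partial_tf\,\nabla\ell)$. The weak form of (\ref{red}) is
\begin{equation}\label{redw}
\int_\Cy(\M(\nabla\phi)-F)\cdot\nabla\zeta=0\qquad\text{for all }\zeta\in\dot H^1 .
\end{equation}
We regard this as an elliptic system in the two variables $y$. Its regularity can then be proved by the methods of Morrey \cite{Morrey} and Widman \cite{Widman}.

\begin{prop}\label{Pred}
Problem (\ref{red}) has a unique solution $\phi\in\dot H^1$. There is $\sigma_0>0$ such that $\nabla\phi\in H^s_{\sigma_0}$ for all $s$. Moreover, a H\"older norm of $y\mapsto\|\nabla\phi\|$ on $\bar\Sigma$ is bounded in terms of $\Sigma$, $\mu_1$, $\mu_2$ and $\sup_y(\|F\|+\|\nabla F\|)$.
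\end{prop}
\begin{pf}
Since $\M$ is Lipschitz and strongly monotone, and $\M(0)=0$, (\ref{redw}) has a unique solution. Put $\alpha=\nabla\phi$. We prove regularity in three steps.

Step 1. $\alpha\in H^1$. Let $Z$ be $\partial_t$ or a smooth vector field on $\bar\Sigma$ tangent to $\partial\Sigma$. Its flow preserves $\Cy$, and $\M$ commutes with translations in $t$. Taking difference quotients along this flow and using strong monotonicity, we get $\nabla Z\phi\in L^2$. This proves the claim away from the wall.

Near the wall, it shows that the two tangential components of $\alpha$ are in $H^1$, and that the tangential derivatives of $\M(\alpha)$ are in $L^2$. The equation then gives $\nu\cdot\M(\alpha)\in H^1$. By strong monotonicity, $\nu\cdot\alpha$ is a Lipschitz function of $\nu\cdot\M(\alpha)$ and the two tangential components. Hence $\alpha\in H^1(\Cy)$. In particular $\|\alpha\|\in H^1(\Sigma)\subset L^4(\Sigma)$.

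Set $\LL=\M'(\alpha)$ and $P=\M(\alpha)-F$. Differentiating (\ref{redw}) along $Z$, we find that $\psi=Z\phi$ solves (\ref{weak}) with $F$ replaced by
\[
F_Z=ZF+\LL\big((\nabla Z)^T\alpha\big)+(P\cdot\nabla)Z-P\Div Z .
\]
Furthermore, the equation reads $\sum\LL_{ij}\partial_i\partial_j\phi=0$. So, near the wall,
\begin{equation}\label{normal}
\partial_\nu^2\phi=\LL_{\nu\nu}^{-1}S,
\end{equation}
where $S$ is a finite sum of entries of $\LL$ applied to components of $\nabla Z\phi$ and $\alpha$, with smooth coefficients depending on $y$.

Step 2. H\"older continuity. Consider small discs $B_r\subset B_{2r}$ with the same center, where either the center lies on $\partial\Sigma$ or $B_{2r}\subset\Sigma$. Let $K_r=\Sigma\cap(B_{2r}\setminus B_r)$, and let $\bar\psi(t)$ be the mean of $\psi(t,\cdot)$ over $K_r$. By the Poincar\'e and Jensen inequalities,
\[
r^{-2}\int_{K_r}\|\psi-\bar\psi\|^2+\int_{\Sigma\cap B_{2r}}\|\partial_t\bar\psi\|^2\le C\int_{K_r}\|\nabla\psi\|^2 .
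\]
Test (\ref{weak}) with $\vartheta^2(\psi-\bar\psi)$, where $\vartheta(y)$ is a cut-off function between $B_r$ and $B_{2r}$. Since $\|F_Z\|\in L^4(\Sigma)$, we obtain
\[
\int_{\Sigma\cap B_r}\|\nabla\psi\|^2\le C\int_{K_r}\|\nabla\psi\|^2+Cr .
\]
Add $C$ times the left side to both sides and iterate. Combining the interior and boundary cases, and using (\ref{normal}), we find $\theta>0$ such that
\begin{equation}\label{morrey}
\int_{\Sigma\cap B_r}\|\nabla\alpha\|^2\le Cr^{2\theta}\qquad\text{for all discs }B_r .
\end{equation}
Morrey's Dirichlet growth theorem now gives the asserted H\"older bound. In particular $\|\alpha\|$ is bounded.

Step 3. Higher regularity and decay. Suppose that $\alpha\in H^s$ for some $s\ge1$. The derivatives of order $j\le s$ of $\M(\alpha)$, $\LL$ and $\LL_{\nu\nu}^{-1}$ are bounded in norm by sums of products $C\prod\|\partial^{i_l}\alpha\|$ with $\sum i_l\le j$. These products lie in $L^2(\Sigma)$, because each factor of order less than $s$ lies in every $L^q(\Sigma)$ with $q<\infty$. By this and (\ref{morrey}), Lemma \ref{Lop} applies, and it gives $F_Z\in H^s$ and $\nabla Z\phi\in H^s$. The estimate (\ref{mult}) holds for $\LL_{\nu\nu}^{-1}$ as well, so (\ref{normal}) yields $\alpha\in H^{s+1}$.

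Thus $A(y)=a(\|\alpha\|^2)\mathrm{Id}-c_0^{-2}e_1\otimes e_1$ is smooth, with eigenvalues in $[\mu_1,\mu_2]$. Since $\M(\alpha)=A\alpha$, the decay follows from Lemma \ref{Lscalar}.
\end{pf}

For the solution of (\ref{red}) we write
\begin{equation}\label{star}
\alpha_*=\nabla\phi,\qquad v_*=a(\|\alpha_*\|^2)\alpha_*,\qquad U_*^2=g(\|v_*\|^2)=1/a(\|\alpha_*\|^2).
\end{equation}

\section{Existence, Far Fields Behavior and Uniqueness of Flows with Large Vorticity}\label{Sex}

In this section we prove Theorem \ref{T1}. Let $s\ge3$ and $0<\sigma\le\sigma_0$.

Step 1. The nonlinear system. For $v\in H^s_\sigma$, set
\[
V=\eta v,\qquad w=g(\|v\|^2),\qquad B=h(\rho_0)+\tfrac12w,\qquad\rho_\pm=\rho_0,
\]
and define $X$ and $\varrho$ by (\ref{def}). Then (\ref{sel}) and (\ref{area}) hold by construction. Let $\Pi$ be a primitive of $\frac12rg'(r)$. We define $\mathcal F_\eta(v,\beta,\kappa)=(\mathcal F^1,\mathcal F^2,\mathcal F^3)$ by
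\begin{align*}
\mathcal F^1&=w\,v\cdot dX+\tfrac\eta2\big(\I(|v|^2)-\chi\|v\|^2\big)dw-\eta\,\Pi(\|v\|^2)\chi'\,dt-\beta,\\
\mathcal F^2&=\operatorname{tr}\big((\nabla X)^{-1}\nabla v\big)-\frac w{c^2(\varrho)}X_t\cdot v_t-\kappa\chi',\\
\mathcal F^3&=\big(\nabla\ell(X')\cdot v'-\nabla f(X)\cdot X_t\big)\big|_{\partial\Cy},
\end{align*}
where $X'$ and $v'$ denote the last two components. Note that $\I(|v|^2)-\chi\|v\|^2\in H^s_\sigma$. By (\ref{bil}), $\mathcal F$ is a smooth map from a neighborhood of $\{0\}\times\mathbb X$ in $\R\times\mathbb X$ to $\mathbb Y$. Since $\frac12\|v\|^2dw=d\Pi(\|v\|^2)$, we have
\begin{equation}\label{meaning}
\begin{gathered}
\eta(\mathcal F^1+\beta)=\widetilde\Theta-\eta^2d\big(\chi\Pi(\|v\|^2)\big),\qquad \eta(\mathcal F^2+\kappa\chi')=Q,\\
\eta\mathcal F^3=\partial_t\big(\ell(X')-\eta f(X)\big).
\end{gathered}
\end{equation}

Step 2. Existence. The substitution (\ref{va}) is a diffeomorphism of $H^s_\sigma$. In terms of $\alpha=wv$,
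\[
\mathcal F_0=\big(\alpha-\beta,\ \Div\M(\alpha)-\kappa\chi',\ \nu\cdot\M(\alpha)-\partial_tf\big).
\]
Since $\int_{\partial\Cy}\partial_tf=0$, every zero of $\mathcal F_0$ has $\kappa=0$. By Proposition \ref{Pred}, the only zero is $(v_*,\alpha_*,0)$. The derivative of $\mathcal F_0$ at this point is an isomorphism, by Proposition \ref{Piso} with $\LL=\M'(\alpha_*)$. The implicit function theorem gives locally unique zeros $(v_\eta,\beta_\eta,\kappa_\eta)$ of $\mathcal F_\eta$, with
\begin{equation}\label{close}
\|v_\eta-v_*\|_{H^s_\sigma}\le C\eta .
\end{equation}

Take $s=k+3$. By (\ref{meaning}), $\widetilde\Theta$ is exact and $Q=\eta\kappa_\eta\chi'$. The two identities for $\mathcal R$ in the proof of Proposition \ref{Pform} show that $\Theta$ is exact too. On $\partial\Cy$, the function $\ell(X')-\eta f(X)$ is independent of $t$ and tends to zero upstream. So $X(\partial\Cy)\subset\partial\Omega_\eta$. Lemma \ref{Lclose} applies, uniformly in $\eta$, with any diffeomorphism $X^0=\id+O(\eta)$ onto $\bar\Omega_\eta$. This proves statements 1 and 3. Statement 2 follows from
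\[
u\circ X=\sqrt w\,(e_1+\eta v_\eta),\qquad \varrho=\rho_0+O(\eta),\qquad \delta\le w\le c_0^2-\delta .
\]

Step 3. Uniqueness. Consider through flows as in statement 4, with $\eta_n\to0$ and $V=\eta_nv_n$. Take $s=3$ and $\sigma<\min(\sigma',\sigma_0)$. By Bernoulli's law, Proposition \ref{Pform} and (\ref{meaning}), there are $\beta_n\in\mathcal Z^3$ with $\mathcal F_{\eta_n}(v_n,\beta_n,0)=0$. The sequence $v_n$ is precompact in $H^3_\sigma$, and $\beta_n$ is a continuous function of $(\eta_n,v_n)$. Every limit point is a zero of $\mathcal F_0$. Hence $(v_n,\beta_n)\to(v_*,\alpha_*)$. Local uniqueness in Step 2 gives $v_n=v_{\eta_n}$ for large $n$.

Step 4. The upstream profile. The estimate in statement 5 follows from (\ref{close}). Suppose that $g$ is strictly monotone and $U_*$ is constant. Then $\|\alpha_*\|$ is constant, and $(1-U_*^2/c_0^2)\phi_{tt}+\Delta_y\phi=0$. Therefore
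\[
0=\tfrac12\Delta_y\|\alpha_*\|^2=\|\nabla_y\alpha_*\|^2+(1-U_*^2/c_0^2)\|\partial_t\alpha_*\|^2 .
\]
Thus $\alpha_*=0$. The boundary condition then gives $f=0$ on $\partial\Cy$. Theorem \ref{T1} is proved.\hfill$\Box$

\section{Approximation of a Given Upstream Profile}\label{Sprof}

To prove Theorem \ref{T2}, we use walls that vary slowly in $t$. For such walls (\ref{red}) is close to a planar system. We first solve this system with an almost prescribed coefficient. The method is adapted from the proof of the similarity principle of Bers and Vekua \cite{Vekua}.

\begin{lem}\label{Lplanar}
Let $U=\Gamma\circ\varphi$ be as in Theorem \ref{T2}, and let $\epsilon>0$. There are an admissible $g$ and functions $\phi_1,\dots,\phi_J\in C^\infty(\bar\Sigma)$ such that, with $N=\sum|\nabla\phi_j|^2$,
\[
\Div_y(a(N)\nabla\phi_j)=0\quad\text{and}\quad|a(N)^{-1/2}-U|<\epsilon\qquad\text{in }\bar\Sigma .
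\]
\end{lem}
\begin{pf}
We use a complex coordinate $z$ in the cross section. Let $\mathcal O\supset\bar\Sigma$ be a bounded, smooth, simply connected domain whose closure lies in the domain of $\varphi$. By Bremermann's theorem \cite{Bremermann,Sibony}, a continuous subharmonic function is, on compact sets, a uniform limit of functions $l^{-1}\max_{j\le J}\log|P_j|$, with $l\in\mathbb N$ and $P_j$ holomorphic. After a uniformly small change of $U$, we may therefore assume that
\[
U^{-2}=e^{\gamma(\varphi)},\qquad\varphi=\max_j\log|P_j| .
\]
Here the $P_j\not\equiv0$ are holomorphic near $\bar{\mathcal O}$, and $\max_j|P_j|\ge\mu>0$. The function $\gamma$ is smooth and constant near $\pm\infty$, and $\min e^\gamma>c_0^{-2}$.

For a large integer $n$, put $a(r)=\exp\gamma(\frac1{2n}\log r)$. Then $a$ is smooth on $[0,\infty)$, and
\[
a+2ra'=a\,(1+\gamma'/n)
\]
takes values in a compact subset of $(c_0^{-2},\infty)$. The function $g$ associated with $a$ by (\ref{va}) is therefore admissible.

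For complex $\psi=(\psi_1,\dots,\psi_J)\in W^{1,4}(\mathcal O)$, set
\[
W_j=P_j^ne^{\psi_j},\qquad N=\sum|W_j|^2,\qquad\Lambda=\log a(N).
\]
Let $\mathcal T:L^4(\mathcal O)\to W^{1,4}(\mathcal O)$ be the Cauchy transform, a bounded right inverse of $\partial_{\bar z}$. Define
\[
(\mathcal S\psi)_j=-\tfrac12\,\mathcal T\big(\Lambda_{\bar z}+\Lambda_z\overline{W_j}/W_j\big).
\]
We have
\[
|\nabla\Lambda|\le\sup|\gamma'|\sum_j\frac{|W_j|^2}N\Big(\frac{|P_j'|}{|P_j|}+\frac{|\nabla\psi_j|}n\Big).
\]
Suppose that $\|\psi\|_{W^{1,4}}\le R$. Where $|P_j|\ge\mu/2$, the quantity $|W_j|^2|P_j'|/(N|P_j|)$ is at most $C$. Elsewhere it is at most $Ce^{CR}4^{-n}$. Hence
\[
\|\mathcal S\psi\|_{W^{1,4}}\le C\big(1+e^{CR}4^{-n}+R/n\big),
\]
with $C$ independent of $R$ and $n$. Fix $R=2C$. For large $n$, $\mathcal S$ preserves the closed ball of radius $R$.

This ball is convex and compact in $C(\bar{\mathcal O})$, and $\mathcal S$ is continuous on it in that topology. Indeed, if $\psi$ converges uniformly, then $\nabla\Lambda$ converges weakly in $L^4$ and $\overline{W_j}/W_j$ converges in $L^\infty$. Schauder's theorem gives a fixed point. For this fixed point,
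\[
\partial_{\bar z}W_j=-\tfrac12\big(\Lambda_{\bar z}W_j+\Lambda_z\overline{W_j}\big).
\]
The right side is real. So $W_j=2\partial_z\phi_j$ for real functions $\phi_j\in C^{1,1/2}$, and $\Delta\phi_j=-\nabla\Lambda\cdot\nabla\phi_j$. This is the required system. It is strongly elliptic, so the $\phi_j$ are smooth in $\mathcal O$ by Schauder theory. Finally, $\frac1{2n}\log N=\varphi+O(1/n)$, which gives the estimate for large $n$.
\end{pf}

\noindent{\bf Proof of Theorem \ref{T2}:} Suppose first that $U=\Gamma\circ\varphi$, and take $g$ and $\phi_j$ from Lemma \ref{Lplanar}. Choose $\zeta_1,\dots,\zeta_J\in C_c^\infty(\R)$, orthonormal in $L^2$ and with mean zero. For $0<r\le1$, put
\[
\phi^r=\sum_j\sqrt r\,\zeta_j(rt)\phi_j(y),\qquad \alpha^r=(0,\nabla_y\phi^r),\qquad F^r=\M(\alpha^r).
\]
Then $\|\alpha^r\|^2=N$. So $F^r=a(N)\alpha^r$ is divergence free, and $\sup_y(\|F^r\|+\|\nabla F^r\|)$ is bounded independently of $r$. Since the $\zeta_j$ have mean zero, there is $f\in C^\infty_c(\R^3)$ with $\partial_tf=\nu\cdot F^r$ on $\partial\Cy$.

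Let $\phi$ solve (\ref{red}) for this $f$. Testing (\ref{redw}) with $\phi-\phi^r$ gives
\[
\|\nabla\phi-\alpha^r\|_{L^2(\Cy)}\le\frac{\mu_2}{\mu_1}\|\partial_t\phi^r\|_{L^2(\Cy)}\le Cr .
\]
Thus $\|\nabla\phi\|\to\sqrt N$ in $L^2(\Sigma)$ as $r\to0$. The convergence is uniform, by the H\"older bound in Proposition \ref{Pred}. By (\ref{star}), $|U_*-U|<\epsilon$ in $\bar\Sigma$ for small $r$.

Fix such an $r$. Strong monotonicity and the same H\"older bound show that $U_*\in C(\bar\Sigma)$ depends continuously on $f$. The inequality therefore holds for an open set of $f$. Statement 5 of Theorem \ref{T1} now gives the uniform assertion.

Now let $U$ be any continuous profile. Choose finitely many disjoint closed squares in $\Sigma$ which cover all but a set of small measure, and on each of which $U$ is nearly constant. By Runge's theorem there is a polynomial $P(z)$ such that $\operatorname{Re}P$ is uniformly close to $U$ on these squares. Let $\Gamma$ be the truncation to $[\min U,\max U]$. Then $\Gamma\circ\operatorname{Re}P$ is close to $U$ in $L^2$, and the first part applies to it.\hfill$\Box$

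\section{Existence of Flows in General Nozzles}\label{Sgen}

It remains to prove Theorem \ref{T3}. A bar marks quantities that belong to the potential flow.

Step 1. The streamlines of $\bar u$. Write $\bar u=\nabla\bar\phi$. Along a streamline, $\bar\phi$ increases at a rate at least $\inf|\bar u|^2>0$. Moreover $\bar\phi\to\pm\infty$ as $x_1\to\pm\infty$. So every streamline runs from the entry to the exit. In the two ends, $\bar u/\bar\lambda-e_1$ decays exponentially with all derivatives. Hence (\ref{X}) can be solved from $t=-\infty$ by contraction. Gronwall's inequality shows that $\bar X:\bar\Cy\to\bar\Omega$ is a bi-Lipschitz diffeomorphism, with $\bar V\in H^j_\sigma$ for all $j$ if $\sigma$ is small.

Step 2. The nonlinear system. Fix a bounded open interval which contains $0$ and the range of $\bar D$. For $D$ in this interval and $(\varepsilon,\rho_\pm)$ near $(0,\bar\rho_\pm)$, the scalar equation
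\[
B=\bar B+\varepsilon G\big(\tau_0(B)-D/q_+(B)\big)
\]
has a unique solution $B=\mathcal B(D)$. It is smooth in all variables and equals $\bar B$ at $\varepsilon=0$. Put $\Pi(D)=\int_0^Dq_+(\mathcal B(r))\,dr$.

Given $V$ near $\bar V$ in $H^s_\sigma$, let $D=\int_\R V_1\,dt$ and $B=\mathcal B(D)$. By (\ref{TD}), this enforces (\ref{sel2}). The form
\begin{align*}
\Theta-d(\chi\Pi(D))={}&\lambda V\cdot dX+\lambda\,d(\I V_1-\chi D)\\
&+\chi(\lambda-q_+)\,dD+(\lambda D-\Pi(D))\chi'\,dt
\end{align*}
belongs to $\mathcal Y^s$ by (\ref{bil}). Let $\Psi$ be a smooth defining function of $\Omega$ which is independent of $x_1$ in each end. We solve, for $(V,\beta,\kappa,\rho_-,\rho_+)\in\mathbb X\times\R^2$,
\begin{gather}
\Theta-d(\chi\Pi(D))-\beta=0,\qquad Q-\kappa\chi'=0,\qquad \partial_t\Psi(X)|_{\partial\Cy}=0,\label{sys1}\\
\int_\Sigma\rho_-q_-\,dy=m,\qquad\int_\Sigma\frac{\rho_-q_-}{\rho_+q_+}\,dy=|\Sigma_+| .\label{sys2}
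\end{gather}
These equations define a smooth map into $\mathbb Y\times\R^2$. By Proposition \ref{Pform}, the potential flow is a solution at $\varepsilon=0$.

Step 3. Linearization. At $\varepsilon=0$, the equations (\ref{sys2}) involve only $\rho_\pm$. They are nondegenerate, because $d(\rho q)/d\rho=(q^2-c^2)/q\ne0$. So it suffices to invert the derivative of (\ref{sys1}) with respect to $(V,\beta,\kappa)$, with $\lambda=\bar\lambda(t)$ fixed.

For a variation $\dot V$, define
\[
\zeta=(\nabla\bar X)^{-1}\I\dot V,\qquad Z=\big(\bar\lambda^2\partial_t(\zeta_1/\bar\lambda),\ \bar\lambda\partial_t\zeta'\big),\qquad \alpha=(\nabla\bar X)^T\nabla\bar X\,Z .
\]
Multiplication by $(\nabla\bar X)^{\pm1}$ or by $\bar\lambda^{\pm1}$ preserves $\I H^s_\sigma$. Hence $\dot V\mapsto\alpha$ is an automorphism of $H^s_\sigma$. A direct computation gives
\[
\bar\lambda\dot V=\zeta\cdot\nabla(\bar u\circ\bar X)+\nabla\bar X\,Z .
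\]
Thus $\nabla\bar X\,Z$ is the variation of $u$ at a fixed point of $\Omega$.

The variation of $\Theta$ is $\alpha$ plus the Lie derivative of $d(\bar\phi\circ\bar X)$ along $\zeta$, and this Lie derivative is exact. So the derivative of the first equation in (\ref{sys1}) is $\alpha-\dot\beta$ plus an element of $\mathcal Z^s$ which depends boundedly on $\dot V$. We absorb this element into $\dot\beta$.

The derivative of $\rho u$ with respect to $u$ at fixed $B$ is $\rho(\mathrm{Id}-c^{-2}u\otimes u)$. Moreover $\bar\varrho\bar\lambda\det\nabla\bar X$ is constant. By (\ref{Q}) and the Piola identity, the variation of $Q$ is therefore $\Div(A\alpha)$, where
\[
A=\bar\lambda^{-1}(\nabla\bar X)^{-1}\Big[\big(\mathrm{Id}-c^{-2}(\bar\rho)\,\bar u\otimes\bar u\big)\circ\bar X\Big](\nabla\bar X)^{-T}.
\]
This matrix is uniformly positive because $\bar u$ is uniformly subsonic.

Since $(\nabla\bar X)^{-1}(\bar u\circ\bar X)=\bar\lambda e_1$, we have $\nu\cdot A\alpha=\nu\cdot\zeta_t$ on $\partial\Cy$. The variation of the third equation is thus
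\[
\partial_t\big(\gamma\,\I(\nu\cdot A\alpha)\big),\qquad \gamma=\partial_\nu(\Psi\circ\bar X).
\]
The function $\gamma$ is bounded away from zero and converges exponentially at both ends. So $b\mapsto\partial_t(\gamma\,\I b)$ is an automorphism of $H^{s-1/2}_\sigma(\partial\Cy)$. By Proposition \ref{Piso} with $a_1=0$, the derivative of (\ref{sys1})--(\ref{sys2}) is invertible for small $\sigma$.

Step 4. Conclusion. For $s=k+3$, the implicit function theorem gives a solution within $C|\varepsilon|$ of the potential flow. The third equation in (\ref{sys1}) and the upstream limit imply that $X(\partial\Cy)\subset\partial\Omega$. Lemma \ref{Lclose}, with $X^0=\bar X$, then gives a through flow with mass flux $m$ and the stated far fields. It is $O(\varepsilon)$-close to $(\bar\rho,\bar u)$ in $C^k$, and hence uniformly subsonic.

Conversely, every through flow in the stated neighborhood with mass flux $m$ and (\ref{sel2}) solves (\ref{sys1})--(\ref{sys2}) with $\kappa=0$. Uniqueness therefore follows from the implicit function theorem with $s=3$. Finally, $B=\bar B+\varepsilon G(\bar T)+O(\varepsilon^2)$, which gives the last assertion of Theorem \ref{T3}.\hfill$\Box$

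\end{document}
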